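\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{figure}{section}
\newcommand{\mv}[2]{#1\mathord{\to}#2}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wind}{wind}

\title{Untangling Planar Curves from an Innermost Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang and Erickson proved that the worst-case number of homotopy moves needed to simplify a planar closed curve with $n$ crossings is $\Theta(n^{3/2})$. We give a short, self-contained proof of their theorem. For the upper bound, we repeatedly take an innermost loop and either contract it or reroute one path inside it. This costs at most $3n^{3/2}$ moves, and the analysis needs no face depths, potential function, or separating cycles. For the lower bound, we compare two curves that differ only in the order of their crossings, and recover the known bound $n^{3/2}/6-O(n)$ without computing the defect of either one. The proof extends to the bound $\Theta(n^{3/2}+nk+k^2)$ for systems of $k$ curves.
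\end{abstract}

\section{Introduction}

The crossings of a generic closed curve in the plane can always be eliminated using three kinds of local change, each named for the number of crossings it involves before and after:
\begin{itemize}\itemsep0pt
\item $\mv10$: Delete a face bounded by a single edge.
\item $\mv20$: Pull apart the two sides of a two-sided face.
\item $\mv33$: Slide one side of a triangular face past the opposite corner.
\end{itemize}
These changes and their reversals are the \emph{homotopy moves}. Let $H(n)$ be the least number of homotopy moves that suffices to turn every curve with $n$ crossings into a simple curve. Chang and Erickson~\cite{ce} proved that $H(n)=\Theta(n^{3/2})$. This paper gives a simpler proof, in the explicit form
\[
  \binom{\lfloor\sqrt n\rfloor}{3}\;\le\; H(n)\;\le\; 3n^{3/2}.
\]

\subsection{Past Results}

The bound $H(n)=O(n^2)$ goes back to Steinitz~\cite{s,sr}, whose method is to empty and delete an innermost bigon. A single step of this method can spend many moves to remove only two crossings. The work of Feo and Provan~\cite{fp} gives a second quadratic bound, through a potential function: the sum of the \emph{depths} of the faces, where depth is distance from the outer face in the dual graph.

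The upper bound of Chang and Erickson~\cite[Section~4]{ce} has four stages. They first contract loops and charge the cost to the depth potential. Next they show how to tighten an entire tangle, by removing its loops and then moving its strands aside one by one. Third, they analyze the growth of the depth contours around a deepest face, to show that every deep curve contains a shallow tangle with many crossings and few strands. Finally, they tighten such tangles until the whole curve is shallow. Aranguri, Chang, and Fridman~\cite{acf}, also working with the depth potential, later proved the stronger result that $O(n^{3/2})$ moves suffice even if no move may add crossings.

The lower bound in~\cite{ce} uses the \emph{defect} invariant of Aicardi~\cite{ai} and Arnold~\cite{ar}. It combines a formula and a case analysis due to Polyak~\cite{p} with an evaluation of the defect of torus knot projections, obtained by following an explicit simplification move by move. Special cases had been evaluated by Hayashi, Hayashi, Sawada, and Yamada~\cite{hhsy} and by Even-Zohar, Hass, Linial, and Nowik~\cite{ehln}.

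\subsection{New Results}

In Section~\ref{S:lower} we prove the lower bound, with the same leading constant $1/6$ as in~\cite{ce}. We keep Polyak's formula, and derive its known properties from one observation about winding numbers. In place of the torus knot calculation, we exhibit two curves whose defects are far apart, so that one of them must be hard to simplify. Computing the difference amounts to inspecting two six-letter words.

In Section~\ref{S:upper} we prove the upper bound, which is our main contribution. The new observation is that \emph{any innermost loop} allows cheap progress. All strands inside such a loop are simple. If they have few crossings on average, then contracting the loop is cheap compared with the number of crossings on the loop itself. Otherwise, one strand has so many crossings that rerouting it along the loop pays for itself. This dichotomy replaces the depth potential, the tightening of tangles, and the contour analysis.

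Several ingredients are borrowed. Choosing an innermost region is Steinitz's idea. The way we push a path over a crossing, the idea of moving a simple strand to the boundary of a disk, and the charge of $O(\sqrt n)$ moves per deleted crossing all come from~\cite[Lemmas~4.1 and~4.2 and Theorem~4.5]{ce}. We prove everything we use, apart from elementary plane topology.

Each of the two sections ends with an extension to multicurves, on which the main theorem does not depend. We only count moves in the plane; running times, electrical transformations, and other surfaces, which are also studied in~\cite{ce}, are not considered here.

\subsection{Definitions}

All curves are \emph{generic}: they have finitely many self-intersections, and each is a transverse double point. These points are the \emph{vertices} of the curve, and they cut it into \emph{edges}. The components of the complement are the \emph{faces}. A curve or path is \emph{simple} if it does not intersect itself, and to \emph{simplify} a curve is to make it simple by homotopy moves. Isotopies of the plane are free. Each move takes place in a small disk that meets the curve in at most three subpaths. In general, the maximal subpaths that run through the interior of a disk are called its \emph{strands}.

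Curves carry no preferred direction or basepoint, but in Section~\ref{S:lower} we choose both, with the basepoint away from the vertices. A traversal from the basepoint visits each vertex $x$ twice. Set $\sgn(x)=+1$ if the first passage crosses the second from right to left, and $\sgn(x)=-1$ otherwise. Two vertices are \emph{interleaved}, written $x\between y$, if their visits alternate. We write $\wind(\gamma,z)$ for the winding number of $\gamma$ around a point $z$. It is constant on each face, and it increases by $1$ when $z$ crosses $\gamma$ from right to left.

A \emph{$k$-curve}, or \emph{multicurve}, is a generic system of $k$ closed curves, called its \emph{constituents}. Simple closed curves that bound disjoint disks are \emph{unnested circles}.

\section{Lower Bounds}\label{S:lower}

\subsection{Defect}

For a closed curve $\gamma$, define
\[
  \delta(\gamma)=\sum_{x\between y}\sgn(x)\sgn(y),
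\]
with one term for each unordered pair of interleaved vertices. Polyak~\cite{p} showed that $-2\delta$ is the defect, but we need only the formula itself. Simple curves have $\delta=0$.

\begin{lemma}\label{L:balance}
Suppose that no vertex interleaved with $x$ is visited before the first visit to $x$. Then the terms of $\delta(\gamma)$ that involve $x$ sum to zero.
\end{lemma}

\begin{proof}
Split $\gamma$ at $x$ into two closed curves: the part $\gamma_1$ between the two visits to $x$, and the remainder $\gamma_2$. They touch at $x$ without crossing, so we can separate them there. They then cross exactly at the vertices $y\between x$. By hypothesis, the first passage through each such $y$ belongs to $\gamma_1$, so $\sgn(y)$ is the change in $\wind(\gamma_2,z)$ as a point $z$ moving along $\gamma_1$ passes $y$. These changes sum to zero, because $\gamma_1$ is closed.
\end{proof}

\begin{lemma}\label{L:change}
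The value $\delta(\gamma)$ is independent of the basepoint. It is unchanged by a $\mv10$ move, and any homotopy move changes it by at most $1$.
\end{lemma}

\begin{proof}
Advancing the basepoint past the next vertex $x$ negates $\sgn(x)$ and affects nothing else. By Lemma~\ref{L:balance}, this preserves $\delta$.

Now consider a move, and put the basepoint immediately before a point where $\gamma$ enters the disk of the move. The vertex deleted by a $\mv10$ move is interleaved with nothing. The two vertices deleted by a $\mv20$ move have opposite signs, and every other vertex is interleaved with both or with neither. Hence the deleted terms cancel in pairs, except possibly the one term that involves both vertices.

For a $\mv33$ move, number the strands $1,2,3$ in order of traversal, and let $a$, $b$, $c$ be the crossings of the pairs $12$, $13$, $23$. The move preserves all signs and swaps the two vertices on each strand, so only the terms for $ab$, $ac$, and $bc$ can change. The only vertex that can be visited before $a$ is $b$, and in that case their visits have the order $b,a,a,b$, so they are not interleaved. By Lemma~\ref{L:balance}, the terms involving $a$ sum to zero both before and after the move. This leaves only the term for $bc$.
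\end{proof}

\subsection{Two Flat Braids}

\begin{theorem}\label{T:lower}
For every positive integer $n$, some closed curve with $n$ vertices cannot be simplified with fewer than $\binom{\lfloor\sqrt n\rfloor}{3}=n^{3/2}/6-O(n)$ homotopy moves.
\end{theorem}

\begin{proof}
Let $q=\lfloor\sqrt n\rfloor$ and $\varepsilon=\pm1$. In a tall rectangle over the interval $0\le t\le2\pi$, draw the graphs of the functions
\[
  f_i(t)=i\cos t+\varepsilon\, i^2\sin t,\qquad i=1,\dots,q,
\]
directed from left to right. Graph $i$ starts and ends at height $i$. Using disjoint paths over the top of the rectangle, join the end of graph $i$ to the start of graph $i+1$, for each $i<q$. Then join the end of graph $q$ to the start of graph $1$, again outside the rectangle, crossing each of those paths once. We use the same paths for both values of $\varepsilon$. Call the resulting closed curves $\gamma_+$ and $\gamma_-$, and put the basepoint at the start of graph~$1$.

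Graphs $i<j$ cross where $\cot t=-\varepsilon(i+j)$, which happens once in the left half of the rectangle and once in the right half. So each curve has $q(q-1)+(q-1)<n$ vertices, and the vertices of the two curves correspond naturally. For either $\varepsilon$, graph $i$ crosses graph $j$ from below in the left half and from above in the right half. Thus corresponding vertices have the same sign, and so do any two vertices in the same half.

Within each half, the crossings occur from left to right in increasing order of $i+j$ in $\gamma_+$, and in decreasing order in $\gamma_-$. The order of visits is otherwise the same in both curves. So a pair of vertices can be interleaved in just one of the curves only if both vertices lie in the same half and on a common graph. Each such pair belongs to exactly one triple $a,b,c$ consisting of the crossings $ij$, $ik$, $jk$ of three graphs $i<j<k$ in one half. This triple is visited in the order
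\[
  ab\;ac\;bc\quad\text{in }\gamma_+,
  \qquad\qquad
  ba\;ca\;cb\quad\text{in }\gamma_-.
\]
The first word has two interleaved pairs, the second has one, and each of these pairs contributes $+1$. Summing over the triples in both halves gives
\[
  \delta(\gamma_+)-\delta(\gamma_-)=2\binom q3.
\]
Hence one of the two curves has $|\delta|\ge\binom q3$. Apply $\mv01$ moves to it until it has exactly $n$ vertices. Lemma~\ref{L:change} completes the proof.
\end{proof}

\subsection{Multicurves}

The next proof merges the two winding-number arguments of~\cite[Section~2.3]{ce}.

\begin{theorem}\label{T:multilower}
In the worst case, $\Omega(n^{3/2}+nk+k^2)$ homotopy moves are needed to turn a $k$-curve with $n$ vertices into $k$ unnested circles.
\end{theorem}

\begin{proof}
A move on a multicurve performs at most one move on each constituent, so the first term follows by adding $k-1$ circles to the curve of Theorem~\ref{T:lower}. For the other terms we may assume $k\ge2$. For distinct constituents $\gamma_i$ and $\gamma_j$, let $w_{ij}$ be the maximum of $|\wind(\gamma_i,z)|$ over all $z\in\gamma_j\setminus\gamma_i$.

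A move can change $w_{ij}$ only if both constituents meet its disk, which is true for at most six ordered pairs. In that case $\gamma_i$ has at most two strands in the disk, both simple. Its winding numbers outside the disk do not change, and those inside stay within $2$ of the value where $\gamma_j$ enters. So each move changes $W=\sum_{i\ne j}w_{ij}$ by at most $12$.

Unnested circles have $W=0$. On the other hand, take $k-1$ concentric circles, and surround them by a closed spiral with $n$ vertices that winds around them $n+1$ times. This $k$-curve has $W=(k-1)(n+1)+\binom{k-1}2$.
\end{proof}

\section{Upper Bound}\label{S:upper}

\subsection{Rerouting Simple Paths}

The algorithm has one basic operation, which moves a simple subpath across a disk.

\begin{lemma}\label{L:reroute}
Let $\Delta$ be a closed disk whose boundary is divided into two paths $\alpha$ and $\beta$. Let $\tau$ be a path that joins their two endpoints and leaves both endpoints to the outside of $\Delta$, such that the closed curves $\tau\cup\alpha$ and $\tau\cup\beta$ are generic. If $\tau$ has $m$ vertices and $s$ strands inside $\Delta$, then at most $3m+s$ homotopy moves turn $\tau\cup\alpha$ into $\tau\cup\beta$.
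\end{lemma}

\begin{proof}
We use induction on $3m+s$. Because moves are reversible, we may shrink $\Delta$ by pushing either $\alpha$ or $\beta$ inward. Note that $\tau$ crosses the boundary of $\Delta$ exactly $2s$ times.

Suppose $m>0$. Choose a strand that contains a vertex of $\tau$, and follow it from one end, say on $\alpha$, to the first such vertex $v$. Slide a thin finger of $\alpha$ along this piece of the strand, which is free, and then over $v$, which takes one $\mv02$ move and one $\mv33$ move (Figure~\ref{F:finger}). One boundary crossing has become three, so the smaller disk has $m-1$ vertices and $s+1$ strands. We have spent two moves and decreased $3m+s$ by $2$.

Suppose $m=0$, so that the strands are disjoint simple paths. If some strand has both ends on the same side, say $\alpha$, then an innermost such strand bounds an empty two-sided face with $\alpha$. One $\mv20$ move pushes $\alpha$ across it and decreases $s$ by $1$. Otherwise every strand runs from $\alpha$ to $\beta$, and $\alpha$ slides along the strands to $\beta$ with no moves at all.
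\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \foreach \x in {0,4,8}{
    \draw (\x-1,0)--(\x+1,0);
    \draw (\x,-1)--(\x,0.9);
    \fill (\x,0) circle (1.5pt);
    \node at (\x-0.2,0.18) {$v$};
  }
  \draw[red,very thick] (-1,-0.55)--(1,-0.55);
  \node[red] at (-1.25,-0.55) {$\alpha$};
  \draw[red,very thick,rounded corners=3pt]
    (3,-0.55)--(4.3,-0.55)--(4.3,0.5)--(4.65,0.5)--(4.65,-0.55)--(5,-0.55);
  \draw[red,very thick,rounded corners=3pt]
    (7,-0.55)--(7.35,-0.55)--(7.35,0.5)--(8.65,0.5)--(8.65,-0.55)--(9,-0.55);
  \draw[->] (1.5,0)--(2.5,0) node[midway,above] {\small$\mv02$};
  \draw[->] (5.5,0)--(6.5,0) node[midway,above] {\small$\mv33$};
\end{tikzpicture}
\caption{Two moves push $\alpha$ over a vertex.}\label{F:finger}
\end{figure}

\subsection{Innermost Loops}

A \emph{loop} is a subpath that runs from a vertex $x$ back to $x$ and is otherwise simple, such that the other two edge-ends at $x$ lie outside the disk it bounds. The strands of a loop are the strands of this disk. A loop with $s$ strands passes through exactly $2s+1$ vertices, namely $x$ and the ends of the strands.

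\begin{lemma}\label{L:loop}
Every non-simple closed curve has a loop whose strands are all simple.
\end{lemma}

\begin{proof}
Start in the middle of an edge of the outer face, and walk along the curve until some vertex $x$ is reached for the second time. The part of the walk between the two visits bounds a disk. The earlier part starts outside this disk and does not meet its boundary before $x$, so it arrives at $x$ from outside. The two edge-ends at $x$ that are not on the boundary are adjacent around $x$, so both lie outside. Thus a loop exists.

Choose a loop $\lambda$ whose disk is minimal under inclusion. If one of its strands were not simple, the same walk along that strand, starting from $\lambda$, would find a loop strictly inside $\lambda$.
\end{proof}

\subsection{Main Algorithm}

\begin{theorem}\label{T:upper}
At most $3n^{3/2}$ homotopy moves are needed to simplify any planar closed curve with $n$ vertices.
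\end{theorem}

\begin{proof}
It suffices to show that, for any non-simple curve with at most $n$ vertices, we can decrease the number of vertices by some $r\ge1$ using at most $3r\sqrt n$ moves. Let $\lambda$ be the loop given by Lemma~\ref{L:loop}. Suppose it has $s$ strands and $m$ vertices in its interior.

\medskip\noindent
\emph{Case 1: $m\le s\sqrt n$. Contract the loop.}
Let $\beta$ be a tiny path inside $\lambda$ that cuts off its corner, and let $\alpha$ be the long part of $\lambda$ between the ends of $\beta$. Replace $\alpha$ by $\beta$ using Lemma~\ref{L:reroute}, and delete the remaining empty loop with a $\mv10$ move. This removes the $r=2s+1$ vertices on $\lambda$, and the number of moves is at most
\[
  3m+s+1\;\le\;3s\sqrt n+s+1\;\le\;3r\sqrt n.
\]

\noindent
\emph{Case 2: $m>s\sqrt n$. Reroute one strand.}
Here $0<m\le n$, so $1\le s<\sqrt n$. Because the strands are simple, each interior vertex lies on two different strands. Hence some strand passes through $t\ge 2m/s>2\sqrt n$ interior vertices. Its ends divide $\lambda$ into two arcs, one of which contains at most $s-1$ of the $2s-2$ ends of the other strands. Let $\alpha$ be the chosen strand with its ends slightly trimmed, and let $\beta$ join the ends of $\alpha$ by running alongside that arc, just inside $\lambda$.

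The path $\alpha$ has $t>2\sqrt n$ crossings, and $\beta$ has at most $s-1<\sqrt n$. So replacing $\alpha$ by $\beta$ decreases the number of vertices by some $r>\sqrt n$. The disk between $\alpha$ and $\beta$ has at most $m-t$ interior vertices. Its boundary is crossed fewer than $2t$ times, so it has fewer than $t$ strands. By Lemma~\ref{L:reroute}, the number of moves is at most
\[
  3(m-t)+t\;\le\;3n\;\le\;3r\sqrt n.\qedhere
\]
\end{proof}

Theorems~\ref{T:lower} and~\ref{T:upper} together prove that $H(n)=\Theta(n^{3/2})$.

\subsection{Multicurves}

\begin{theorem}\label{T:multiupper}
At most $3n^{3/2}+4nk+2k^2$ homotopy moves are needed to turn any $k$-curve with $n$ vertices into $k$ unnested circles.
\end{theorem}

\begin{proof}
Lemma~\ref{L:reroute} holds, with the same proof, when $\tau$ also includes closed curves, provided none of them lies entirely inside $\Delta$. Every constituent either is simple or has a loop. Among all loops and simple constituents, choose one, $\lambda$, whose disk is minimal. Then no constituent lies entirely inside $\lambda$, and the strands of $\lambda$ are simple, as in Lemma~\ref{L:loop}.

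Now apply the two cases of Theorem~\ref{T:upper}. The only new situation is Case~1 with $\lambda$ a simple constituent. Let $\alpha$ be all of $\lambda$ except a short piece of one edge, and let $\beta$ run just inside that piece. Lemma~\ref{L:reroute} shrinks $\lambda$ to a tiny empty circle, removing $r=2s$ vertices with at most $3m+s\le3r\sqrt n$ moves. Carry this circle to the outer face along a shortest path in the dual graph, and set it aside for good. Counting each vertex-free constituent as one edge, the circle crosses at most $2n+k$ edges, each with one $\mv02$ move and one $\mv20$ move.

Every step removes vertices or sets a constituent aside, so the process ends with $k$ unnested circles. Removing vertices costs at most $3n^{3/2}$ moves in total, and carrying circles costs at most $2k(2n+k)$.
\end{proof}

Any two $k$-curves can be connected by way of $k$ unnested circles, so Theorems~\ref{T:multilower} and~\ref{T:multiupper} give the multicurve form of Chang and Erickson's theorem.

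\begin{corollary}
The worst-case number of homotopy moves between two planar $k$-curves, each with at most $n$ vertices, is $\Theta(n^{3/2}+nk+k^2)$.
\end{corollary}

\end{document}
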